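# Affine processes are regular up to the symmetries of their state space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the structure of time-inhomogeneous affine Markov processes without assuming differentiability, finite variation, the semimartingale property or stochastic continuity. On an arbitrary closed state space $D$, every affine process with a càdlàg transition function has the form $X_t=g_t(Y_t)$. Here $g$ is a deterministic curve of affine symmetries of $D$, and $Y$ is an affine semimartingale governed by measure Riccati equations. In particular, all such processes on $D$ are semimartingales if and only if the symmetry group of $D$ is discrete. On convex state spaces we prove the corresponding existence and uniqueness theorem. It allows killing, explosion, and a dense set of fixed jump times with laws that are not infinitely divisible. On homogeneous cones, a non-degeneracy condition yields finite variation up to symmetries with no continuity in time at all.

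## 1. Introduction

Affine models are calibrated by letting their parameters depend on time, and scheduled announcements make them jump at fixed dates. The same processes arise as branching processes in varying environments. In both settings one would like to know which processes the affine property permits.

In the time-homogeneous case, Duffie, Filipović and Schachermayer [5] classified the regular affine processes on $\mathbb R_+^m\times\mathbb R^n$. Regularity was later shown to follow from stochastic continuity, on every state space [12, 13, 4]. For time-inhomogeneous processes this is false, and the existing theory assumes what is missing. Filipović [8] assumes differentiability. Waldenberger [17] assumes stochastic continuity and the semimartingale property. Keller-Ressel, Schmidt and Wardenga [14] allow fixed jump times, and assume the semimartingale property and finite variation of the exponents. Finite variation is also assumed for branching processes in [1, 6].

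Three questions remain open in [14]: the gap between affine processes and affine semimartingales, the characterization in the presence of killing and explosion, and existence beyond infinite divisibility and the canonical state space. For processes with independent increments, the first is answered by Lévy's theorem: such a process is a semimartingale plus a deterministic function [11, Thm. II.5.1]. Feinsilver [7] proved a version on Lie groups.

We answer the three questions for affine Markov processes. The deterministic function of Lévy's theorem becomes a curve in the group of affine symmetries of the state space, and this curve is the only source of irregularity. What remains is built from time-homogeneous generators and a summable family of one-step affine kernels. On convex state spaces all such data occur. If the state space contains lines, this converse requires a covariance condition on the one-step kernels, which is automatic under the definition used in [14]. We do not classify the one-step kernels themselves.

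The main step bounds the distance of a transition kernel from the identity by a quantity that telescopes in time. Goodman [9] did this for finite Markov chains, using the determinant. We combine the idea with a principle from Lie semigroups [10], namely that a cone of admissible directions is pointed modulo the reversible ones.

Section 2 contains definitions and elementary estimates. The normal form, Theorem 3.1, is proved in Section 3. Section 4 treats the semimartingale property and the Riccati equations, and Section 5 existence and uniqueness. Examples follow in Section 6.

## 2. Preliminaries

### 2.1. Affine kernels

Let $D\subset\mathbb R^d$ be closed and contain an affine basis $x^0,\dots,x^d$. All kernels are sub-Markov kernels on $D$. Affine functions, maps and vector fields are normed by $|w|=\max_i|w(x^i)|$.

Let $\mathcal U$ be the convex cone of complex affine functions $w=u_0+\langle u,\cdot\rangle$ with $\operatorname{Re}w\le0$ on $D$. Put $\mathcal U_R=\{w\in\mathcal U:|w|\le R\}$, and let $\|\cdot\|_R$ be the supremum norm over $\mathcal U_R$. For real $u$ we abbreviate $i\langle u,\cdot\rangle$ to $iu$. Fix $R_0$ such that $iu\in\mathcal U_{R_0}$ for $|u|\le1$. Constants $c,C>0$ may change from line to line.

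**Definition 2.1.** A kernel $P$ is *affine* if
$$Pe^w(x)=\Phi(w)e^{\langle\psi(w),x\rangle},\qquad x\in D,\ w\in\mathcal U,$$
where $\psi$ is continuous on $\{\Phi\ne0\}$ and $\psi(0)$ is real.

The conditions on $\psi$ are automatic if $D$ has interior points. As in [13, 4], $\Phi$ may have zeros. By Lévy's continuity theorem, $x\mapsto P(x,\cdot)$ is weakly continuous.

If $\Phi$ has no zero on the convex set $\mathcal U_R$, there is a unique continuous $\Psi_P:\mathcal U_R\to\mathcal U$ with
$$Pe^w=e^{\Psi_P(w)},\qquad\Psi_P(0)\text{ real}.$$
In the usual notation, $\Psi_P(w)=u_0+\phi(u)+\langle\psi(u),\cdot\rangle$. This map sends real functions to real functions, and $\Psi_{PP'}=\Psi_P\circ\Psi_{P'}$ where these are defined. We put $\Gamma_P(w)=\Psi_P(w)-w$.

To measure the distance of $P$ from the identity, set
$$n(P,x)=1-P1(x)+\int(1\wedge|y-x|^2)\,P(x,dy),\qquad b(P,x)=\int\sin(y-x)\,P(x,dy),$$
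with the sine taken componentwise. Let $b(P)$ be the affine vector field with values $b(P,x^i)$ at the points $x^i$, and put
$$n(P)=\max_in(P,x^i),\qquad\delta(P)=n(P)+|b(P)|.$$
The function $\delta$ is bounded. Let $\rho$ be the uniform distribution on the unit ball, and let $\chi_x(u)=\int e^{i\langle u,y-x\rangle}P(x,dy)$. Since $1-\hat\rho(z)\asymp1\wedge|z|^2$,
$$b_k(P,x)=\operatorname{Im}\chi_x(e_k),\qquad n(P,x)\asymp1-\int\chi_x\,d\rho.\tag{2.1}$$

**Lemma 2.2.** *Let $P$ be an affine kernel and $x\in D$.*

(i) *If $f$ is bounded on $D$ and $C^2$ on the closed unit ball around $x$, then*
$$|Pf(x)-f(x)-\langle\nabla f(x),b(P,x)\rangle|\le C_f\,n(P,x),$$
*where $C_f$ depends only on the corresponding norms of $f$.*

(ii) *For each $R$ there are $\varepsilon_R,C_R>0$ such that, if $\delta(P)\le\varepsilon_R$, then $\Psi_P$ is defined on $\mathcal U_R$, and there*
$$|\Gamma_P(w)|\le C_R\delta(P),\qquad|\Gamma_P(w)-\langle\nabla w,b(P)\rangle|\le C_R\big(n(P)+\delta(P)^2\big).$$

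(iii) *We have $n(P,x)+|b(P,x)|\le C(1+|x|)\delta(P)$. Moreover, $\delta(P)\le C_0\sup_{|u|\le1}|\Gamma_P(iu)|$ whenever the right side is defined.*

*Proof.* Part (i) is Taylor's formula. It gives
$$e^{-w(x^i)}Pe^w(x^i)=1+\langle\nabla w,b(P,x^i)\rangle+O(n(P))$$
uniformly on $\mathcal U_R$. For small $\delta(P)$, the principal logarithm of this expression is continuous in $w$ and real at $0$. It therefore equals $\Gamma_P(w)(x^i)$, which proves (ii).

Next, $\chi_x(u)=e^{\Gamma_P(iu)(x)}$ has modulus at most one, so $|\chi_x(u)-1|\le C(1+|x|)|\Gamma_P(iu)|$. Now (2.1) and (ii) give (iii), whose first inequality is trivial unless $\delta(P)$ is small. ∎

Thus $\delta(P_k)\to0$ if and only if $P_k(x,\cdot)$ converges weakly to the unit mass at $x$ for every $x$. The convergence is then locally uniform.

Let $\mathcal V$ be the cone of real elements of $\mathcal U$, and fix $w^*$ in its relative interior. Every $v\in\operatorname{span}\mathcal V$ satisfies $|v(y)|\le C|v|\,|w^*(y)|$ on $D$. Hence, if $\delta(P)$ is small enough,
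$$\Psi_P(w^*)\le w^*/2\quad\text{and}\quad\operatorname{Re}\Psi_P(iu)\ge w^*\qquad\text{on }D,\text{ for }|u|\le1.\tag{2.2}$$

### 2.2. Affine transition functions

**Definition 2.3.** An *affine transition function* is a family $(P_{s,t})_{0\le s\le t}$ of affine kernels with $P_{t,t}=\mathrm{Id}$ and $P_{s,t}P_{t,T}=P_{s,T}$. It is *càdlàg* if the following hold for every $r$.

(i) $\delta(P_{s,t})\to0$ as $s,t\to r$ with $r\le s\le t$, and as $s,t\to r$ with $s\le t<r$.

(ii) There are affine kernels $J_r$ and $P_{s,r-}$, $s<r$, such that $P_{s,t}(x,\cdot)\to P_{s,r-}(x,\cdot)$ vaguely as $t\uparrow r$, and $P_{s,r}=P_{s,r-}J_r$.

It has *finite variation* if $\delta(P_{s,t})\le V_t-V_s$ for a non-decreasing right-continuous function $V$, called a *control*.

We call the $J_r$ the *jump kernels*, and write $\Psi_{s,t},\Gamma_{s,t}$ for the exponents of $P_{s,t}$. The function $n$ is vaguely continuous and $|b|\le C\sqrt n$. Hence $\delta(P_{s,r-})\to0$ as $s\uparrow r$, and $P_{s,r}f\to J_rf$ locally uniformly for $f\in C_b(D)$. By compactness, for each $\varepsilon>0$ there are $0=t_0<t_1<\dots\to\infty$ with
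$$\delta(P_{s,t})\le\varepsilon\quad\text{and}\quad\delta(P_{s,t_{j+1}-})\le\varepsilon\qquad\text{for }t_j\le s\le t<t_{j+1}.\tag{2.3}$$

**Remark 2.4.** Stochastically continuous affine processes are càdlàg, with $J_r=\mathrm{Id}$. So are affine processes in discrete time. Condition (ii) excludes a return from infinity at time $r$.

For a conservative process with càdlàg paths, (i) can fail only if $X_{r-}$ is confined to one hyperplane for all starting points, as happens for a Brownian bridge. Indeed, $n(P_{s,t},X_s)\to0$ in probability. Along subsequences, $\Gamma_{s,t}(iu)$ therefore tends to zero, uniformly for $|u|\le1$, at $d+1$ points that converge to an affine basis.

Let $G$ be the Lie group of invertible affine maps $g$ with $g(D)=D$. For a curve $g:\mathbb R_+\to G$, the *transform of $P$ by $g$* is
$$Q_{s,t}f=\big(P_{s,t}(f\circ g_t^{-1})\big)\circ g_s.$$
It is the affine transition function of $Y_t=g_t^{-1}(X_t)$, and
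$$\Gamma_{Q_{s,t}}(w)=\Gamma_{P_{s,t}}(w\circ g_t^{-1})\circ g_s+\big(w\circ g_t^{-1}g_s-w\big).$$
By Lemma 2.2, for $g_s,g_t$ in a compact subset of $G$,
$$\delta(Q_{s,t})\le C\big(\delta(P_{s,t})+|g_t-g_s|\big),\qquad|g_t-g_s|\le C\big(\delta(P_{s,t})+\delta(Q_{s,t})\big).\tag{2.4}$$
In particular, $Q$ is càdlàg if $P$ and $g$ are.

## 3. The normal form of an affine process

**Theorem 3.1.** *Let $P$ be a càdlàg affine transition function on $D$. There is a càdlàg curve $g$ in the identity component of $G$ such that the transform of $P$ by $g$ has finite variation. The curve can be chosen continuous at every $t$ with $J_t=\mathrm{Id}$. If $g'$ is another càdlàg curve whose transform has finite variation, then $g^{-1}g'$ has locally finite variation.*

The Lie algebra $\mathfrak g$ of $G$ is a subspace of the space of affine vector fields. Fix a linear projection $\pi$ onto $\mathfrak g$. The first lemma says that, apart from noise and symmetries, an affine kernel can move only to one side of a hyperplane.

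**Lemma 3.2.** *There are a linear form $\ell$ and constants $K,\varepsilon_0>0$ such that every affine kernel with $\delta(P)\le\varepsilon_0$ satisfies*
$$2\delta(P)\le\ell(b(P))+K\big(n(P)+|\pi b(P)|\big).$$

*Proof.* Call $(z,x)$ a nearest pair if $x$ is a point of $D$ nearest to $z\in\mathbb R^d$. Let $\mathcal W$ be the closed convex cone of affine vector fields $\xi$ with $\langle x-z,\xi(x)\rangle\ge0$ for all nearest pairs.

The forward flow of $\xi\in\mathcal W$ preserves $D$, by Bony's argument [2]. Indeed, along an integral curve the upper right derivative of $\operatorname{dist}(z,D)^2$ is at most
$$2\langle z-x,\xi(z)-\xi(x)\rangle\le C\operatorname{dist}(z,D)^2.$$
Hence $\mathcal W\cap-\mathcal W\subset\mathfrak g$, and the cone $\mathcal W\cap\ker\pi$ contains no line. Choose $\ell$ with $\ell(\xi)\ge3|\xi|$ on this cone.

If the lemma fails, there are affine kernels $P_k$ with $\delta_k=\delta(P_k)\to0$ and
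$$2\delta_k>\ell(b(P_k))+k\big(n(P_k)+|\pi b(P_k)|\big).$$
Then $n(P_k)=o(\delta_k)$. Along a subsequence, $b(P_k)/\delta_k\to\xi$ with $|\xi|=1$, $\pi\xi=0$ and $\ell(\xi)\le2$. By Lemma 2.2(ii), $\Gamma_{P_k}(iu)/\delta_k\to i\langle u,\xi\rangle$ uniformly for $|u|\le1$. By (2.1), at every $x\in D$,
$$n(P_k,x)/\delta_k\to0,\qquad b(P_k,x)/\delta_k\to\xi(x).$$
For a nearest pair, put $f=(|\cdot-z|^2-|x-z|^2)\wedge M$ with $M$ large. Then $f\ge0$ on $D$ and $f(x)=0$. Lemma 2.2(i) gives
$$0\le P_kf(x)/\delta_k\to2\langle x-z,\xi(x)\rangle.$$
Thus $\xi\in\mathcal W\cap\ker\pi$, so $\ell(\xi)\ge3$, a contradiction. ∎

The next proposition is the core of the paper. It uses no continuity in time.

**Proposition 3.3.** *There is $\varepsilon>0$ with the following property. Let $P$ be an affine transition function and $I$ a bounded interval with $\delta(P_{s,t})\le\varepsilon$ for all $s\le t$ in $I$. Then there is $g:I\to G$ with*
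$$|g_t-\mathrm{id}|\le C\varepsilon,\qquad|g_t-g_s|\le C\delta(P_{s,t}),$$
*whose transform $Q$ satisfies $\sum_j\delta(Q_{s_{j-1},s_j})\le C$ for all $s_0<\dots<s_N$ in $I$.*

*Proof.* All constants below are independent of $\varepsilon$.

*Step 1: the choice of $g$.* Take $T_j\in I$ increasing to $\sup I$, with $T_j=\sup I$ if this point belongs to $I$. For $k=1,\dots,d$, the functions $\Psi_{t,T_j}(ie_k)$ lie within $C\varepsilon$ of $ie_k$. Along a diagonal subsequence they converge for a cofinal sequence of times $t$. By the composition rule they then converge for every $t\in I$. The limits $w_t^k$ satisfy $w_s^k=\Psi_{s,t}(w_t^k)$, so
$$|w_t^k-ie_k|\le C\varepsilon,\qquad|w_s^k-w_t^k|\le C\delta(P_{s,t}).$$

For $g\in G$ and complex affine functions $\mathbf w=(w^1,\dots,w^d)$, define
$$f^i_{g,\mathbf w}(y)=\Big(\operatorname{Im}\exp\big(w^k(gy)-ix^i_k\big)\Big)_{k\le d}.$$
Let $\beta(g,\mathbf w)$ be the affine vector field with value $f^i_{g,\mathbf w}(x^i)$ at $x^i$. For $\mathbf w=(ie_k)_k$ this value is $\sin(gx^i-x^i)$. So at this $\mathbf w$, the map $g\mapsto\beta(g,\mathbf w)$ vanishes at the identity, and its differential there is the inclusion of $\mathfrak g$.

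By the implicit function theorem, the equation $\pi\beta(g,\mathbf w)=0$ has a smooth local solution $g=\gamma(\mathbf w)$. Set $g_t=\gamma(\mathbf w_t)$. The bounds on $g$ follow, and $\delta(Q_{s,t})\le C\varepsilon$ by (2.4).

Write $f^i_t=f^i_{g_t,\mathbf w_t}$ and $\beta_t=\beta(g_t,\mathbf w_t)$. Then $Q_{s,t}f^i_t=f^i_s$. The components of $f^i_t$ are bounded by one on $D$. On the unit ball around $x^i$, the function $f^i_t$ is within $C\varepsilon$ of $\sin(\cdot-x^i)$ in $C^2$. Lemma 2.2(i) therefore gives
$$\big|b(Q_{s,t})-(\beta_s-\beta_t)\big|\le C\big(n(Q_{s,t})+\varepsilon\,\delta(Q_{s,t})\big),\qquad\pi\beta_t=0.\tag{3.1}$$

*Step 2: the noise telescopes.* Fix $x=x^i$ and $T\in I$. For $t\le T$, put $w_u=i\langle u,\cdot-x\rangle$ and
$$h_t=\operatorname{Re}\int\exp\big(\Psi_{Q_{t,T}}(w_u)\big)\,\rho(du).$$
On $D$ this is $Q_{t,T}f$ with $f=\hat\rho(\cdot-x)$, so $Q_{s,t}h_t=h_s$. On the ball of radius $4$ around $x$, it is within $C\varepsilon$ of $f$ in $C^2$. In particular, $h_t(x)\ge1-C\varepsilon$ and $|\nabla h_t(x)|\le C\varepsilon$. We claim that, for small $\varepsilon$,
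$$h_t(x)-h_t(y)+\langle\nabla h_t(x),\sin(y-x)\rangle\ge c\,(1\wedge|y-x|^2),\qquad y\in D.\tag{3.2}$$

For $|y-x|\le4$, the left side is $1-f(y)+O(\varepsilon|y-x|^2)$, and the claim holds. For $|y-x|>4$ it suffices to bound $1-h_t(y)$ below by a positive constant. Put $\chi(u)=Q_{t,T}e^{w_u}(y)$. By the Cauchy–Schwarz inequality,
$$|1-\chi(u)|\le C\sqrt{1-h_t(y)},\qquad|u|\le1.$$
If the right side were at most $1/2$, the continuous logarithm of $\chi$ would have modulus at most one on the unit ball. But this logarithm is
$$\Psi_{Q_{t,T}}(w_u)(y)=i\langle u,y-x\rangle+O\big(\varepsilon(1+|y|)\big),$$
which has modulus at least $2$ at $u=(y-x)/|y-x|$. This proves (3.2).

Integrate (3.2) against $Q_{s,t}(x,dy)$ and add $h_t(x)(1-Q_{s,t}1(x))$ to both sides. We obtain
$$c\,n(Q_{s,t},x)\le h_t(x)-h_s(x)+C\varepsilon\,\delta(Q_{s,t}).\tag{3.3}$$

*Step 3: summation.* Take $T=s_N$. Let $S$ and $Z$ be the sums of $\delta$ and of $n$ over the kernels $Q_{s_{j-1},s_j}$. By (3.3), $Z\le C+C\varepsilon S$. By Lemma 3.2 and (3.1),
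$$2S\le\ell(\beta_{s_0}-\beta_{s_N})+C(Z+\varepsilon S)\le C+C\varepsilon S.$$
For small $\varepsilon$ this gives $S\le C$. ∎

*Proof of Theorem 3.1.* Apply Proposition 3.3 on each interval $I=[t_j,t_{j+1})$ of (2.3). By Definition 2.3(i), the resulting curve is càdlàg and has a left limit at $t_{j+1}$. It is continuous wherever $J_t=\mathrm{Id}$.

Let $V^0_t$ be the supremum of the sums in Proposition 3.3 over partitions of $[t_j,t]$. Then $V^0$ is bounded on $I$, and $\delta(Q_{s,t})\le V^0_t-V^0_s$. The exponents of $Q$ satisfy $\Psi_{s,t}\circ\Psi_{t,t'}=\Psi_{s,s'}\circ\Psi_{s',t'}$. Hence $\Psi_{s',t'}\to\Psi_{s,t}$ on $\mathcal U_{R_0}$ as $s'\downarrow s$ and $t'\downarrow t$. Lemma 2.2 now gives
$$\delta(Q_{s,t})\le C(V^0_{t+}-V^0_{s+}),$$
which is a right-continuous control on $I$.

Multiply the pieces of $g$ on the right by constants so that they join continuously at the $t_j$. By (2.4) this preserves finite variation on each interval. Since $\delta$ is bounded, the controls can be joined by adding a large jump at each $t_j$. The last assertion follows from the second inequality in (2.4), applied to the two transforms. ∎

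On cones such as $\mathbb R_+^d$ and the positive semidefinite matrices, even measurability in time is unnecessary. For a cone $D$, let $\mathcal B=\{u\in\mathbb R^d:\langle u,\cdot\rangle\le0\text{ on }D\}$, and regard $\Phi$ and $\psi$ as functions of $u$.

**Theorem 3.4.** *Let $D$ be a convex cone containing no line, and suppose that the transposes of the elements of $G$ act transitively on $\operatorname{int}\mathcal B$. Let $P$ be any affine transition function such that, for all $s\le t$, the kernel $P_{s,t}$ is non-zero and $\det\psi'_{s,t}$ does not vanish identically on $\operatorname{int}\mathcal B$. Then there are a map $g:\mathbb R_+\to G$ and a non-decreasing function $V$ such that the transform satisfies $\delta(Q_{s,t})\le V_t-V_s$.*

Some non-degeneracy is needed, since a family of independent random variables is affine with $\psi=0$.

*Proof.* The tube $\Omega_0=\operatorname{int}\mathcal B+i\mathbb R^d$ is convex and biholomorphic to a bounded domain. We use Montel's theorem and the following theorems of H. Cartan [16, Ch. 5] on holomorphic self-maps of $\Omega_0$ that fix a point $a$.

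- The Jacobian determinant at $a$ has modulus at most one, with equality only for automorphisms.
- The derivatives at $a$ of these automorphisms form a compact group.
- A map with derivative $\mathrm{id}$ at $a$ is the identity.

Each $\psi_{s,t}$ is holomorphic off the zeros of $\Phi_{s,t}$, with values in $\overline{\Omega}_0$. By Riemann's extension theorem it extends to $\Omega_0$.

It suffices to work on $[0,1]$. Choose $a\in\operatorname{int}\mathcal B$ with $\det\psi'_{0,1}(a)\ne0$. Since $\psi_{0,1}=\psi_{0,t}\circ\psi_{t,1}$ on $\mathcal B$, the map $\psi_{t,1}$ is injective near $a$. By invariance of domain, $\psi_{t,1}(a)\in\operatorname{int}\mathcal B$. After a first transform we may therefore assume that $\psi_{s,t}(a)=a$ for all $s\le t$. These maps then send $\Omega_0$ into itself, and
$$\tau(P_{s,t})=-\log|\det\psi'_{s,t}(a)|-\log\Phi_{s,t}(a)$$
is non-negative, finite and additive over adjacent intervals.

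Let $H=\{k\in G:k^\top a=a\}$, a compact group. We claim that if affine kernels $P_j$ satisfy $\psi_j(a)=a$ and $\tau(P_j)\to0$, then along a subsequence $\Phi_j\to1$ and $\psi_j\to k^\top$ for some $k\in H$.

The first convergence follows from $|\Phi_j|\le1$ and the maximum principle. A subsequence of $(\psi_j)$ converges to an automorphism $\psi$. Let $L=\psi'(a)$. Some sequence of positive powers of $L$ tends to the identity.

On $\mathcal B$, the function $u\mapsto\log P_je^{\langle u,\cdot\rangle}(x)$ is convex, non-positive, and non-increasing in the directions of $\mathcal B$. Scaling $x$ shows that $\langle\psi_j(u),x\rangle$ has the same properties. Hence $L\mathcal B\subset\mathcal B$ and $a-La\in\mathcal B$. The powers of $L$ show that $L\mathcal B=\mathcal B$. Moreover,
$$a-L^pa=\sum_{l<p}L^l(a-La)$$
is a sum in the pointed cone $\mathcal B$ and tends to zero along a subsequence. Thus $La=a$. Cartan's uniqueness theorem gives $\psi=L$, proving the claim. Note that $P_j(x,\cdot)$ then converges to the unit mass at $kx$.

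For $\eta>0$, split $[0,1]$ into finitely many points and open intervals $I$ on which $\tau\le\eta$. Fix $r\in I$. Put $L_{s,t}=\psi'_{s,t}(a)$ and $L_{t,s}=L_{s,t}^{-1}$. If $\eta$ is small, the claim provides $k_t\in H$ with $k_t^\top$ close to $L_{r,t}$.

Transforming by $(k_t)$ leaves $\tau$ unchanged and replaces $L_{s,t}$ by $k_s^\top L_{s,t}k_t^{-\top}$, which is close to the identity. By the claim again, the transformed kernels satisfy $\delta\le\varepsilon$ on $I$. Proposition 3.3 applies on each $I$. The sums of $\delta$ over partitions of $[0,t]$ are then bounded, and we let $V_t$ be their supremum. ∎

## 4. Affine processes and affine semimartingales

Let $\mathcal T$ be the set of maps $q$, from $\mathcal U$ to the complex affine functions, of the form
$$q=\lim_k\Gamma_{P_k}/h_k\quad\text{locally uniformly},$$
with affine kernels $P_k$ and $h_k\downarrow0$. By Lemma 2.2, $\|q\|_R\le C_R\|q\|_{R_0}$. In the usual notation $q(w)=F(u)+\langle R(u),\cdot\rangle$. For convex $D$, Corollary 5.3 identifies $\mathcal T$ with the set of time-homogeneous generators.

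**Definition 4.1.** A *parameter set* $(A,q,J)$ consists of a continuous non-decreasing function $A$, a Borel map $t\mapsto q_t\in\mathcal T$, and affine kernels $(J_t)_{t>0}$, such that
$$\int_0^T\|q_t\|_{R_0}\,dA_t+\sum_{t\le T}\delta(J_t)<\infty\qquad\text{for all }T.$$
A càdlàg affine transition function of finite variation *has these parameters* if its jump kernels are the $J_t$ and the following holds for some control $V$. For each $R$, the function $\omega_s=\Psi_{s,T}(w)$, $w\in\mathcal U_R$, solves the *measure Riccati equation*
$$\omega_s=w+\int_s^Tq_t(\omega_t)\,dA_t+\sum_{s<t\le T}\Gamma_{J_t}(\omega_t)\tag{4.1}$$
as long as $V_T-V_s$ is below a positive constant depending on $R$.

Since $\Psi_{s,T-}=\Psi_{s,t}\circ\Psi_{t,T-}$, equation (4.1) then also holds with $T-$ in place of $T$, the jump at $T$ being omitted.

We identify $D$ with $D\times\{0\}\subset\mathbb R^{d+1}$ and use $\partial=(0,1)$ as cemetery. A process $Y$ is a *semimartingale up to explosion* if, for every $L$, it is a semimartingale when stopped at $\tau_L=\inf\{t:Y_t\in D,\ |Y_t|>L\}$. For conservative càdlàg processes this is the usual notion.

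**Theorem 4.2.** *A càdlàg affine transition function $Q$ of finite variation has a parameter set $(A,q,J)$. From every starting point, the associated process $Y$ is a semimartingale up to explosion. The continuous part of its characteristics, including the killing rate, has Lévy–Khintchine exponent $q_t(\cdot)(Y_{t-})\,dA_t$. On $\{Y_{t-}\in D\}$, the law of $Y_t$ given the strict past is $J_t(Y_{t-},\cdot)$.*

**Corollary 4.3.** *Let $X$ have a càdlàg affine transition function $P$, and let $g$ be as in Theorem 3.1. Then $X_t=g_t(Y_t)$ with $Y$ as in Theorem 4.2, and the following are equivalent:*

(a) *$X$ is a semimartingale up to explosion from every starting point $(s,x)$;*

(b) *$g$ has locally finite variation;*

(c) *$P$ has finite variation.*

*These conditions hold for every càdlàg affine transition function on $D$ if and only if $G$ is discrete.*

We begin with path regularity, adapting the martingale argument of [4, 17].

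**Lemma 4.4.** *From every starting point $(s,x)$, a process with a càdlàg affine transition function has a version that is càdlàg in $D$ before a lifetime $\zeta$ and equals $\partial$ from $\zeta$ on.*

*Proof.* Take (2.3) with $\varepsilon$ small, and insert a time $t_j-$ immediately before each $t_j$. By Definition 2.3(ii), the Chapman–Kolmogorov equations hold on the enlarged time set. Let $X$ be the corresponding Markov process. Let $S$ be a countable dense set of times containing $s$ and all later $t_j$ and $t_j-$.

Fix $T\in S$ with $t_j\le T\le t_{j+1}-$. We let $t$ range over $S\cap[t_j,T]$ and argue almost surely on $\{X_T\in D\}$.

The non-negative martingale $P_{t,T}e^{w^*}(X_t)$ has a positive terminal value, so it is bounded away from zero. By (2.2), $w^*(X_t)$ is bounded.

The measures $\nu_t=P_{t,T}(X_t,\cdot)$ form a martingale. By Doob's inequality they are tight, and by martingale regularization they have one-sided weak limits. Thus $\hat\nu_t(u)=\exp(\Psi_{t,T}(iu)(X_t))$ has one-sided limits, uniformly for $|u|\le1$. By (2.2), $|\hat\nu_t(u)|$ is bounded below. Hence the continuous logarithms have one-sided limits too.

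The affine maps $\Lambda_t=(\operatorname{Im}\Psi_{t,T}(ie_k))_{k\le d}$ are close to the identity and satisfy $|\Lambda_t-\Lambda_{t'}|\le C\delta(P_{t,t'})$. Since $\Lambda_t(X_t)$ has one-sided limits, so does $X_t$.

Put $\zeta=\inf\{t\in S:X_t=\partial\}$ and take right limits along $S$. By Definition 2.3(i) this gives a version of $X$. ∎

*Proof of Theorem 4.2.* Let $V$ be a control and $A$ its continuous part. Since $Q_{s,t}f\to J_tf$ locally uniformly as $s\uparrow t$, we have $\delta(J_t)\le\Delta V_t$. The last assertion of the theorem follows by martingale convergence.

*Semimartingale property.* Let $f\in C_b^2(\mathbb R^{d+1})$. By Lemma 2.2,
$$\big|E[f(Y_{t'})-f(Y_t)\mid\mathcal F_t]\big|\le C(V_{t'}-V_t)\qquad\text{if }|Y_t|\le L\text{ or }Y_t=\partial.$$
On a time grid, stop at the first point where $Y\in D$ and $|Y|>L$. Refining the grid shows that $CV\pm f(Y^{\tau_L})$ are right-continuous submartingales. Hence $Y^{\tau_L}$ is a semimartingale. Taking trigonometric $f$ shows that its characteristics are absolutely continuous with respect to $V$, by [11, Thm. II.2.42].

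Let $(b_t,c_t,K_t,\kappa_t)$ be the densities, with respect to $A$, of the continuous parts of drift, covariance, jump compensator and killing. With $u=\nabla w$ and a truncation function $h$, put
$$\eta_t(w)=\langle u,b_t\rangle+\tfrac12\langle u,c_tu\rangle+\int\big(e^{\langle u,\xi\rangle}-1-\langle u,h(\xi)\rangle\big)K_t(d\xi)-\kappa_t.$$
This random function is continuous on $\mathcal U$, because $K_t$ is carried by $D-Y_{t-}$.

*The Riccati equation.* Let $w\in\mathcal U_R$. As long as $V_T-V_t$ is small,
$$|\Psi_{t,T}(w)-\Psi_{t',T}(w)|\le C_R(V_{t'}-V_t),\qquad t\le t'\le T.$$
The jumps of $t\mapsto\Psi_{t,T}(w)$ are those prescribed by (4.1). Its continuous part has a density $-k_t(T,w)$ with respect to $A$, bounded by $C_R$.

As in [13] and [14, Sec. 3], apply Itô's formula to the bounded martingale $Q_{t,T}e^w(Y_t)$. The continuous part of its compensator vanishes, so
$$k_t(T,w)(Y_t)=\eta_t\big(\Psi_{t,T}(w)\big)\qquad d\mathbb P\otimes dA\text{-a.e. on }\{t<\zeta\}.\tag{4.2}$$
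Use this simultaneously for integer $R$, rational $T$, $w$ in a countable dense subset of $\mathcal U_R$, and the starting points $(s,x^i)$ with $s$ rational.

For $dA$-almost every $t$, the function $V$ is continuous at $t$ and (4.2) holds almost surely. If $s<t$ is close to $t$, then $Y_t$ is close to $x^i$ with positive probability. We thus find an affine basis $(y^i)$ and continuous functions $\eta^i$ with $k_t(T,w)(y^i)=\eta^i(\Psi_{t,T}(w))$. Define the affine function $q_t(w)$ by $q_t(w)(y^i)=\eta^i(w)$. Then
$$k_t(T,w)=q_t(\Psi_{t,T}(w)),\qquad q_t(w)=\lim_{T\downarrow t}k_t(T,w).$$
So $q$ is Borel and $\|q_t\|_R\le C_R$. Equation (4.1) holds for the countably many $(T,w)$. It extends to all of them by continuity in $w$ and right-continuity in $T$. Letting $T\downarrow t$ in (4.2) gives $\eta_t(w)=q_t(w)(Y_{t-})$ almost everywhere, for any starting point.

Finally, by Lebesgue's differentiation theorem, for $dA$-almost every $t$ and all $R$,
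$$\frac{V_T-V_t}{A_T-A_t}\to1,\qquad\frac1{A_T-A_t}\int_t^T\|q_r-q_t\|_R\,dA_r\to0\qquad(T\downarrow t).$$
Together with (4.1) this gives
$$\Gamma_{t,T}/(A_T-A_t)\to q_t\quad\text{locally uniformly}.\tag{4.3}$$
Hence $q_t\in\mathcal T$. On the exceptional null set we put $q_t=0$. ∎

*Proof of Corollary 4.3.* Conditions (b) and (c) are equivalent by (2.4), and (c) implies (a) by Theorem 4.2.

Assume (a), and let $V$ be a control for the transform. Every bounded time interval is covered by finitely many intervals $[s,s')$ with $V_{s'-}-V_s$ small. Start independent copies $Y^i$ at $(s,x^i)$, and put $X^i=g(Y^i)$. By optional stopping of the submartingales above, with positive probability every $Y^i$ stays close to $x^i$ on $[s,s')$.

On this event $g_t$ is the unique affine map sending each $Y^i_t$ to $X^i_t$. It is therefore a smooth function of semimartingales. Conditioning on the event preserves semimartingales, and a deterministic semimartingale has finite variation [11, Prop. I.4.28]. This proves (b).

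If $G$ is discrete, then $g=\mathrm{id}$. Otherwise take $0\ne\xi\in\mathfrak g$ and a continuous function $f$ of infinite variation. The deterministic motion from $x$ at time $s$ to $\exp((f(t)-f(s))\xi)(x)$ at time $t$ is affine and violates (b). ∎

## 5. Existence and uniqueness

In this section $D$ is convex. After a linear change of coordinates, $D=D_0\times\mathbb R^n$, where $D_0\subset\mathbb R^m$ contains no line. Write $x=(x',x'')$. The elements of $\mathcal U$ have the form
$$w(x)=v(x')+i\langle z,x''\rangle,\qquad\operatorname{Re}v\in\mathcal V,\quad z\in\mathbb R^n,$$
and we write $w=(v,z)$. The cone $\mathcal V$ has interior points among the real affine functions on $\mathbb R^m$. Let $\Omega=\{v:\operatorname{Re}v\in\operatorname{int}\mathcal V\}$. For $v\in\Omega$, the function $e^v$ vanishes at infinity on $D_0$.

Put $\mathcal E=\{0\}\cup\{e^w:w\in\mathcal U\}$. Suppose $e^{w_k}$ converges locally uniformly to a non-zero function. The limit is then non-zero on an open set, so $w_k$ converges modulo $2\pi i$. Hence $\mathcal E$ is closed under locally uniform limits. A kernel is affine exactly when it preserves $\mathcal E$.

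**Definition 5.1.** A function of the form $f(x')e^{i\langle z,x''\rangle}$ has *frequency* $z$. An affine kernel $P$ is *covariant* if there is a matrix $M$ such that $Pe^{(v,z)}$ has frequency $Mz$ for all $(v,z)\in\mathcal U$.

This means that shifting $x''$ by $y$ shifts the law by $M^\top y$. It is automatic if $D$ contains no line. By Lemma 5.4 below, it is also automatic if the transform has no zeros, as in [5, 8, 14].

**Theorem 5.2.** *Let $D$ be closed and convex, and let $(A,q,J)$ be a parameter set with covariant kernels $J_t$. Then exactly one càdlàg affine transition function of finite variation has these parameters.*

**Corollary 5.3.** *Let $D$ be closed and convex.*

(a) *$\mathcal T$ consists exactly of the maps $F(u)+\langle R(u),\cdot\rangle$ that belong to stochastically continuous time-homogeneous affine processes on $D$.*

(b) *The càdlàg affine transition functions with covariant jump kernels are exactly those of the processes $g_t(Y_t)$, where $g$ is a càdlàg curve in $G$ and $Y$ is given by Theorem 5.2. The curve $g$ is unique up to a factor of locally finite variation. Given $g$, the kernels $J_t$ and the measure $q_t\,dA_t$ are unique.*

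The first lemma is a variant of the linearity lemma in [12].

**Lemma 5.4.** *For each $r\ge1$ there is $R\ge R_0$ with the following property. If $\Psi_P$ is defined on $\mathcal U_R$, there is a matrix $M$ with $|M-\mathrm{id}|\le C\|\Gamma_P\|_{R_0}$ such that $Pe^{(v,z)}$ has frequency $Mz$ for all $(v,z)\in\mathcal U$ with $|z|\le r$.*

*Proof.* Let $\theta(z)$ be the frequency of $Pe^{(0,z)}$ for $|z|\le r$. Fix $x'$, and let $\nu_y$ be the $\mathbb R^n$-marginal of $P((x',y),\cdot)$. On the ball, $\hat\nu_y(z)=\hat\nu_0(z)e^{i\langle\theta(z),y\rangle}$.

The modulus does not depend on $y$. So the symmetrizations of the $\nu_y$ are tight, and the $\nu_y$ become tight after suitable shifts $m(y)$. The shifted transforms are equicontinuous and bounded away from zero on the ball. Their continuous logarithms are therefore uniformly bounded:
$$|\langle\theta(z),y\rangle-\langle z,m(y)\rangle|\le C,\qquad|z|\le r,\ y\in\mathbb R^n.$$
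Dividing by $|y|\to\infty$ shows that $\theta$ is a uniform limit of linear maps. Thus $\theta(z)=Mz$, and the bound on $M$ follows.

For $v\in\Omega$ near $0$, the ratio $Pe^{(v,z)}(x',y)/Pe^{(v,z)}(x',0)$ is holomorphic in $v$ and has modulus one. It is thus constant, and equals $e^{i\langle Mz,y\rangle}$. The resulting identity extends to all $v$ by analytic continuation and continuity. ∎

Given a parameter set, put
$$V_t=C_0\int_0^t\|q_r\|_{R_0}\,dA_r+\sum_{r\le t}\delta(J_r).$$
Below, a terminal time $T$ may also stand for $T-$.

**Lemma 5.5.** *Let $K\subset\Omega\times\mathbb R^n$ be compact. If $V_T-V_s$ is small enough, then (4.1) has at most one $K$-valued solution on $[s,T]$ for each terminal value $(v,z)$. Its frequency satisfies $|z_t|\le e^{C(V_T-V_t)}|z|$, with $C$ independent of $K$.*

*Proof.* By Lemma 5.4, the frequency components of $q_t(v,z)$ and $\Gamma_{J_t}(v,z)$ are linear in $z$ and independent of $v$. Their norms are at most $C\|q_t\|_{R_0}$ and $C\delta(J_t)$. This determines $z_t$ and gives the bound.

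The other components are holomorphic in $v\in\Omega$. By Cauchy's estimates they are Lipschitz in $v$ on $K$, with total Lipschitz constant $C_K(V_T-V_s)<1$. ∎

*Proof of Theorem 5.2.* Fix a closed ball $B\subset\Omega$ around $w^*$.

*Uniqueness.* Let $Q,Q'$ have the given parameters, and add their controls to $V$. Given $r$, Lemma 5.5 shows that $Q_{s,T}e^w=Q'_{s,T}e^w$ for $w\in B\times\{|z|\le r\}$, provided $V_T-V_s\le\varepsilon(r)$. By analytic continuation and continuity, this identity and the bound on the frequency hold for all $w\in\mathcal U$ with $|z|\le r$.

Now fix any $T$ and $w=(v,z)$. Let $M_t$ be the matrix of $J_t$, and take
$$r=|z|\,e^{CV_T}\prod_{t\le T}(1\vee|M_t|)<\infty.$$
Each $Q_{s,T}$ is a finite product of jump kernels and of kernels $Q_{t,t'-}$ with $V_{t'-}-V_t\le\varepsilon(r)$. Applied successively to $e^w$, they produce elements of $\mathcal E$ of frequency at most $r$. Hence $Q_{s,T}e^w=Q'_{s,T}e^w$.

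*Existence.* Split the time axis into a locally finite family of intervals $[a,b]$ with $V_{b-}-V_a$ below a small fixed constant. It suffices to construct $Q$ on each of these with the jump at $b$ omitted. The pieces are then composed with the omitted kernels, and large jumps are added to the control at the junctions. We may thus assume that $V_b-V_a$ is small.

*Step 1: discrete approximation.* For large $k$, choose a $\mathcal T$-valued step function $q^k$ with $\int_a^b\|q^k-q\|_k\,dA\le1/k$. Let $N_k$ be its number of steps. On a step with value $\bar q$, choose an affine kernel $P$ and $h>0$ with
$$\|\Gamma_P/h-\bar q\|_k\le1/k,\qquad h(1+\|\bar q\|_k)\le1/(kN_k).$$
Divide the step into cells of $dA$-measure $h$ and a smaller remainder. In each cell, place a copy of $P$ at an interior time where $V$ is continuous. Also place $J_t$ at $t$ whenever $\delta(J_t)\ge1/k$.

Let $Q^k_{s,t}$ be the ordered product of the kernels placed in $(s,t]$. Their sizes $\delta$ add up to at most $V_t-V_s+o(1)$, uniformly in $s,t$.

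Let $w_k\to w$ in $\mathcal U_R$, and let $V_T-V_s$ be small in terms of $R$. By Lemma 2.2(ii) and backward induction, $\omega^k_t=\Psi_{Q^k_{t,T}}(w_k)$ is defined for large $k$, stays in $\mathcal U_{R+1}$, and satisfies
$$|\omega^k_t-\omega^k_{t'}|\le C_R|V_t-V_{t'}|+o(1).\tag{5.1}$$
Hence every subsequence of $(\omega^k)$ has a uniformly convergent subsequence, with a càdlàg limit $\omega$.

This limit solves (4.1). To see this, let $\tilde q^k$ equal $\Gamma_P/h$ on the cells and zero on the remainders. Then $\int\|\tilde q^k-q\|_k\,dA\to0$. Up to $o(1)$, the copies contribute $\int\tilde q^k_t(\omega^k_{t(k)})\,dA_t$, where $t(k)$ is the time chosen in the cell of $t$. For $dA$-almost every $t$, we have $t(k)\to t$ and $\omega$ is continuous at $t$. Dominated convergence applies to this integral and to the sum over the $J_t$.

Since $V_b-V_a$ is small, (5.1) also gives, as in (2.2),
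$$Q^k_{s,t}e^{w^*}\le e^{w^*/2},\qquad a\le s\le t\le b,\quad k\text{ large}.\tag{5.2}$$

*Step 2: convergence.* Fix $r$, and let $V_T-V_s\le\varepsilon(r)$ be small. By Step 1 and Lemma 5.5, $\Psi_{Q^k_{s,T}}$ converges uniformly on $B\times\{|z|\le r\}$.

If $z_k\to z$ within this ball and $x_k\to x$, the functions $v\mapsto Q^k_{s,T}e^{(v,z_k)}(x_k)$ are holomorphic and bounded by one on $\Omega$. They converge on $B$, hence on $\Omega$ by Vitali's theorem. Therefore
$$Q^k_{s,T}e^{w_k}\ \text{converges locally uniformly on }D\quad\text{if }w_k\to w\text{ in }\Omega\times\{|z|\le r\}.\tag{5.3}$$
The threshold $\varepsilon(r)$ does not depend on $v$, which is what allows us to iterate.

Say that a sequence in $\mathcal E$ *converges well* if it tends to zero uniformly, or is eventually of the form $e^{w_k}$ with $w_k\to w\in\Omega\times\mathbb R^n$. A locally uniformly convergent sequence in $\mathcal E$ that is dominated by $e^{w^*/2}$ converges well. For a zero limit, this holds because the moduli do not depend on $x''$ and $e^{w^*/2}$ vanishes at infinity on $D_0$.

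Fix $w=w^*+iu$, with frequency $z$. By Lemma 5.4 and covariance, all $Q^k_{s,t}e^w$ have frequency at most $r=2|z|+1$ for large $k$. By (5.2) they are dominated by $e^{w^*/2}$. Factor $Q^k_{s,t}$ into finitely many fixed kernels $J_{t'}$ and kernels to which (5.3) applies. By induction over the factors, $Q^k_{s,t}e^w$ converges well.

*Step 3: the limit is an affine transition function.* We may assume $V_b-V_a\le\varepsilon(1)$, so the limit in Step 2 is continuous at $u=0$. By Lévy's theorem there is a kernel $Q_{s,t}$ such that
$$e^{w^*(y)}Q^k_{s,t}(x_k,dy)\to e^{w^*(y)}Q_{s,t}(x,dy)\quad\text{weakly whenever }x_k\to x.$$
Cutting off large $x'$ shows that $Q^k_{s,t}e^{w_k}\to Q_{s,t}e^w$ locally uniformly whenever $w_k\to w\in\Omega\times\mathbb R^n$. Thus $Q_{s,t}e^w\in\mathcal E$ for these $w$. Together with Step 2 this also gives
$$Q_{s,T}=Q_{s,t}Q_{t,T},\qquad Q_{s,T}=Q_{s,T-}J_T,$$
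where $Q_{s,T-}$ is obtained from the products over $(s,T)$.

As $\eta\downarrow0$, the positive real exponentials $Q_{s,t}e^{\eta w^*}\le1$ increase to $Q_{s,t}1$. Their exponents converge, so the convergence is locally uniform. For any $w\in\mathcal U$,
$$|Q_{s,t}e^{w+\eta w^*}-Q_{s,t}e^w|\le Q_{s,t}(1-e^{\eta w^*}).$$
Hence $Q_{s,t}e^w\in\mathcal E$, and $Q_{s,t}$ is affine.

*Step 4: the parameters.* By Step 1, the exponents of $Q$ satisfy (4.1), and (5.1) without the error term, for $w\in\mathcal U_R\cap(\Omega\times\mathbb R^n)$. Approximating by $w+\eta w^*$ extends both to the boundary. By Lemma 2.2(iii), a multiple of $V$ is a control. This gives Definition 2.3(i).

It remains to show that $Q_{s,t}\to Q_{s,T-}$ vaguely as $t\uparrow T$. Let $w=w^*+iu$, and first take $s$ close to $T$. Extend $\Psi_{\cdot,t}(w)$ by the constant $w$ on $[t,T)$. As $t\uparrow T$, these functions have uniformly convergent subsequences, and each limit solves (4.1) with terminal time $T-$. Lemma 5.5 gives $Q_{s,t}e^w\to Q_{s,T-}e^w$. Dominated convergence extends this to all $s<T$, and Lévy's theorem completes the proof. ∎

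*Proof of Corollary 5.3.* (a) For $q\in\mathcal T$, take $A_t=t$, $q_t=q$ and $J_t=\mathrm{Id}$. By uniqueness, $Q_{s,t}=Q_{t-s}$ is time-homogeneous, and (4.1) gives $\Gamma_{Q_h}/h\to q$. The semigroup is weakly right-continuous and vaguely left-continuous. Also $Q_t1=Q_hQ_{t-h}1$, and $Q_{t-h}1$ is a real exponential between $Q_t1>0$ and $1$. By Lemma 2.2(ii) the total mass is left-continuous, so the semigroup is stochastically continuous.

Conversely, by [13, 4], the exponents of a stochastically continuous time-homogeneous affine process solve Riccati equations whose right side $q$ is continuous on each $\mathcal U_R$. Hence $\Gamma_{P_h}/h\to q$ locally uniformly.

(b) Elements of $G$ preserve the directions $\{0\}\times\mathbb R^n$, so transforms preserve covariance. Now combine Theorems 3.1, 4.2 and 5.2. Uniqueness of $q_t\,dA_t$ follows from (4.3), applied with a common dominating function $A$. ∎

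## 6. Examples and applications

**Example 6.1 (The canonical state space).** For $D=\mathbb R_+^m\times\mathbb R^n$, the set $\mathcal T$ is described by the admissibility conditions of [5]. Every affine process with a càdlàg transition function has the form
$$X'_t=\operatorname{diag}(e^{\xi^1_t},\dots,e^{\xi^m_t})\,Y'_t,\qquad X''_t=a_t+B_tY'_t+C_tY''_t.$$
The coefficients are deterministic and càdlàg, $C_t$ and $C_{t-}$ are invertible, and $Y$ is an affine semimartingale up to explosion.

If $X$ is stochastically continuous, the coefficients can be taken continuous and $Y$ has no fixed jumps. After a deterministic time change, (4.1) is then an ordinary differential equation with bounded measurable coefficients. For multitype branching ($n=0$), only the Malthusian rate of each type can have infinite variation. Mutation, immigration and branching cannot. ◇

**Example 6.2 (Positive semidefinite matrices).** Here $\mathcal T$ is described in [3], and the normal form reads $X_t=M_tY_tM_t^\top$ with deterministic invertible $M_t$. Theorem 5.2 constructs $Y$ for any locally integrable family of admissible parameters. At any countable set of dates one may also insert transition kernels of a fixed Wishart process, with summable time steps. ◇

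**Example 6.3 (Automatic regularity).** If $D$ is a compact polytope, a subset of $\mathbb Z^d$, or the set $\{x\in\mathbb R_+^2:x_1+x_2\ge1\}$, then $G$ is discrete. Every affine process on $D$ with a càdlàg transition function is therefore a semimartingale up to explosion, and satisfies (4.1). ◇

**Example 6.4 (Jumps that are not of Lévy–Khintchine form).** Following Lévy [15], let
$$p(z)=z+z^2-\epsilon z^3+z^4+z^5.$$
For small $\epsilon>0$, the polynomials $p^2$ and $p^3$, hence all higher powers, have non-negative coefficients. So does $p+\lambda p^2/2$ for $\lambda\ge1$. Thus $\exp((1+x)(p(z)-p(1)))$ is the generating function of a random variable $N_x$, for every $x\ge0$.

The law of $x+\eta N_x$ defines an affine kernel $J$ on $\mathbb R_+$ with $\delta(J)=O(\eta)$ and
$$\Gamma_J(w)(x)=(1+x)\big(p(e^{\eta u})-p(1)\big).$$
Even the state-dependent part has a signed jump measure, with mass $-\epsilon$ at $3\eta$. Place such kernels at the positive rational times, with $\sum_j\eta_j<\infty$. Theorem 5.2 gives an affine process that is not covered by the construction in [14, Sec. 5]. ◇

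## References

[1] V. Bansaye and F. Simatos. On the scaling limits of Galton–Watson processes in varying environments. *Electron. J. Probab.* 20 (2015).

[2] J.-M. Bony. Principe du maximum, inégalité de Harnack et unicité du problème de Cauchy pour les opérateurs elliptiques dégénérés. *Ann. Inst. Fourier* 19 (1969).

[3] C. Cuchiero, D. Filipović, E. Mayerhofer and J. Teichmann. Affine processes on positive semidefinite matrices. *Ann. Appl. Probab.* 21 (2011).

[4] C. Cuchiero and J. Teichmann. Path properties and regularity of affine processes on general state spaces. *Séminaire de Probabilités XLV* (2013).

[5] D. Duffie, D. Filipović and W. Schachermayer. Affine processes and applications in finance. *Ann. Appl. Probab.* 13 (2003).

[6] R. Fang and Z. Li. Construction of continuous-state branching processes in varying environments. *Ann. Appl. Probab.* 32 (2022).

[7] P. Feinsilver. Processes with independent increments on a Lie group. *Trans. Amer. Math. Soc.* 242 (1978).

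[8] D. Filipović. Time-inhomogeneous affine processes. *Stochastic Process. Appl.* 115 (2005).

[9] G. S. Goodman. An intrinsic time for non-stationary finite Markov chains. *Z. Wahrsch. Verw. Gebiete* 16 (1970).

[10] J. Hilgert, K. H. Hofmann and J. D. Lawson. *Lie Groups, Convex Cones, and Semigroups.* Oxford University Press, 1989.

[11] J. Jacod and A. N. Shiryaev. *Limit Theorems for Stochastic Processes*, 2nd ed. Springer, 2003.

[12] M. Keller-Ressel, W. Schachermayer and J. Teichmann. Affine processes are regular. *Probab. Theory Related Fields* 151 (2011).

[13] M. Keller-Ressel, W. Schachermayer and J. Teichmann. Regularity of affine processes on general state spaces. *Electron. J. Probab.* 18 (2013).

[14] M. Keller-Ressel, T. Schmidt and R. Wardenga. Affine processes beyond stochastic continuity. *Ann. Appl. Probab.* 29 (2019). arXiv:1804.07556.

[15] P. Lévy. Sur les exponentielles de polynômes et sur l'arithmétique des produits de lois de Poisson. *Ann. Sci. École Norm. Sup.* 54 (1937).

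[16] R. Narasimhan. *Several Complex Variables.* University of Chicago Press, 1971.

[17] S. Waldenberger. *Time-inhomogeneous affine processes and affine market models.* Dissertation, TU Graz, 2015. arXiv:1512.03292.
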